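\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\lto}{\rightsquigarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem*{mta}{Main Theorem A}
\newtheorem*{mtb}{Main Theorem B}
\newtheorem*{mtc}{Main Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
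\newtheorem*{assumption}{Assumption S}
\numberwithin{equation}{section}

\title{Bilinear control of a nonlinear heat equation by trigonometric potentials:
reachable sets and small-time exact controllability in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a heat equation with a power nonlinearity on $\T^d$, controlled through the
amplitudes of finitely many trigonometric potentials; $2d+1$ of them are enough. We determine
the closure of the reachable set for every initial state and every positive time. We then
prove that the ground state can be reached exactly, in any positive time, if and only if the
initial state is positive somewhere. This holds in every dimension and for every power and
sign of the nonlinearity, although the linearized equation controls only finitely many modes.
For the linear equation we also decide exactly which nonzero free trajectories can be reached.
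\end{abstract}

\section{Introduction}

This paper concerns the Nonlinear Heat Equation on $\T^d=\R^d/2\pi\Z^d$
\begin{equation}\label{NHE}\tag{NHE}
\begin{cases}
\p_t\psi=\big(\Delta-\kappa\psi^p+\langle u(t),Q(x)\rangle\big)\psi,& x\in\T^d,\ t>0,\\
\psi(0)=\psi_0,
\end{cases}
\end{equation}
where $d\ge1$, $p\in\N$, $\kappa\in\R$ and $Q\in C^\infty(\T^d,\R^q)$. The control $u$ is a
function of time alone. Equations of this type describe, for instance, a diffusing population
harvested at an adjustable rate along fixed spatial profiles.

We fix an integer $s>d/2$ and write $H^s=H^s(\T^d,\R)$. For $\psi_0\in H^s$ and $T>0$, the
\emph{reachable set} $\cR_T(\psi_0)$ consists of the states $\psi(T;\psi_0,u)$, where
$u\in L^\infty((0,T),\R^q)$ is such that the solution exists on $[0,T]$.

Our starting point is the work of Duca, Pozzoli and Urbani \cite{DPU}. They proved small-time
approximate controllability in $L^2$ between states with the same sign at every point, and in
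$H^s$ between positive states. For $d=1$, $\kappa\ge0$ and $p$ even, they also steered every
positive $H^3$ state exactly to the ground state. For this they added two potentials whose
Fourier coefficients are bounded below by a negative power of the frequency. We replace both
results by necessary and sufficient conditions, without additional potentials.

\subsection{Global approximate controllability on the $d$-dimensional torus}

Let $\cH_0=\operatorname{span}_\R\{Q_1,\dots,Q_q\}$. The following hypothesis is in force
throughout the paper.

\begin{assumption}
There is a finite set $L\subset\Z^d\setminus\{0\}$ which generates the group $\Z^d$, is not the
union of two nonempty mutually orthogonal sets, and satisfies
\[
\{1,\ \cos(k\cdot x),\ \sin(k\cdot x)\}_{k\in L}\subset\cH_0 .
\]
\end{assumption}

This is the saturation condition of \cite{DN}. Assumption I of \cite{DPU} is the case
$L=\{e_1,\dots,e_{d-1},(1,\dots,1)\}$. On the circle it asks only for $1,\cos x,\sin x$.

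For a continuous function $h$ on $\T$, let $Z(h)\in2\N\cup\{\infty\}$ be its number of sign
changes. This is the supremum of the even integers $m$ such that $h$ takes alternating nonzero
signs at $m$ cyclically ordered points. We write $\psi_1\preceq\psi_0$ if
\[
\max\psi_1>0\Rightarrow\max\psi_0>0,\qquad \min\psi_1<0\Rightarrow\min\psi_0<0,
\qquad\text{and, when $d=1$,}\quad Z(\psi_1)\le Z(\psi_0).
\]

\begin{mta}
For every $\psi_0\in H^s$ and $T>0$, the closure of $\cR_T(\psi_0)$ in $H^s$ is
$\{\psi_1\in H^s:\psi_1\preceq\psi_0\}$.
\end{mta}

In particular, if $d\ge2$ and $\psi_0$ changes sign, then $\cR_T(\psi_0)$ is dense in $H^s$.

\subsection{Global exact controllability on the $d$-dimensional torus}

Our principal result concerns the constant states, among which is the ground state
$(2\pi)^{-d/2}$.

\begin{mtb}
Let $\psi_0\in H^s$, $T>0$ and $c\in\R\setminus\{0\}$. Then $c\in\cR_T(\psi_0)$ if and only if
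$c\,\psi_0(x)>0$ for some $x\in\T^d$.
\end{mtb}

This improves Main Theorem B of \cite{DPU} in four respects.
\begin{itemize}
\item The dimension is arbitrary.
\item Assumption II of \cite{DPU} is removed, together with its two additional potentials.
\item All $\kappa\in\R$ and $p\in\N$ are allowed, including those for which solutions can blow up.
\item Positivity of $\psi_0$ is replaced by the optimal condition.
\end{itemize}

When the equation is linear, we can treat many more targets. Let $\cE$ be the space of real
functions $g$ such that, for every $a>0$,
\begin{equation}\label{classE}
|\hat g(k)|\le C_a(1+|k|)^{-a|k|},\qquad k\in\Z^d.
\end{equation}
It contains all trigonometric polynomials, hence all eigenfunctions of $\Delta$. It also
contains $e^{T\Delta}\bar\psi_0$ for all $\bar\psi_0\in L^2$ and $T>0$.

\begin{mtc}
Let $\kappa p=0$, $\psi_0\in H^s\setminus\{0\}$, $g\in\cE\setminus\{0\}$ and $T>0$. Then
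$g\in\cR_T(\psi_0)$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\psi_0\ge0$ and $g>0$, or $\psi_0\le0$ and $g<0$;
\item[(ii)] $\psi_0$ changes sign and $d\ge2$;
\item[(iii)] $\psi_0$ changes sign, $d=1$, and $g$ has at most $Z(\psi_0)$ zeros counted with
multiplicity.
\end{itemize}
\end{mtc}

The order $|k|\log|k|$ of the exponent in \eqref{classE} cannot be lowered: with trigonometric
potentials, every reachable state satisfies \eqref{classE} for some $a>0$
(Remark \ref{sharp}). The Hopf--Cole transform yields global exact controllability to
trajectories for the Burgers equation with a two-dimensional force.

\begin{corollary}\label{burgers}
Let $T>0$ and let $v_0,\bar v_0\in H^1(\T)$ have the same mean. There are
$u_1,u_2\in L^\infty(0,T)$ such that the solution of
\[
\p_tv+v\,\p_xv=\p_x^2v+u_1(t)\cos x+u_2(t)\sin x,\qquad v(0)=v_0,
\]
coincides at time $T$ with the unforced solution issued from $\bar v_0$.
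\end{corollary}

We do not prove the analogue of Main Theorem C for $\kappa p\ne0$. Exact controllability to
nonconstant free trajectories of the nonlinear equation is left open.

With trigonometric potentials, the linearization at a constant state misses all but finitely
many modes, so the moment method does not apply. We use instead fast travelling waves that are
switched on and off slowly. They take a constant state back to a constant, up to a
factorially small error. A further weak wave, in resonance with them, excites one chosen mode
$k$. The key fact is that, for $|k|\lesssim N$, the efficiency of this excitation is at least
$e^{-O(N\log N)}$. This loss is small compared with the damping $e^{-tN^2}$ of the higher
modes, and an iteration gives exact controllability.

\subsection*{Some references}

By \cite{BMS}, the reachable sets of the linear equation have empty interior. This is why one
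studies approximate controllability and controllability to trajectories.

The saturation method of Agrachev and Sarychev \cite{AS} was adapted to bilinear problems by
Duca and Nersesyan \cite{DN}, and to \eqref{NHE} in \cite{DPU}. For the Burgers equation it
gives approximate controllability and exact control of finitely many functionals \cite{Shi}.
On an interval, Cannarsa, Floridia and Khapalov \cite{CFK} moved the points of sign change by
controls depending on both $t$ and $x$. For Schr\"odinger equations, multiplications have been
combined with the free flow to control diffeomorphisms \cite{BP} and to remove zeros
\cite{Ner26}. Our proof of Main Theorem A is in the same spirit.

Exact bilinear controllability to eigensolutions was introduced by Alabau-Boussouira, Cannarsa
and Urbani \cite{ACU}. It was extended to networks in \cite{CDU}, to spectra with a two-term
Weyl law in \cite{BD}, and to fourth-order equations in \cite{MM}; see also the survey
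\cite{Mar}. These results rest on the null controllability of the linearized equation. We know
of no earlier exact result for \eqref{NHE} that uses only trigonometric potentials, or that
holds in every dimension.

Several ideas in Section \ref{sec:exact} are classical. The use of a nontrivial loop is Coron's
return method \cite{Cor}. Alternating low-frequency control with dissipation is due to Lebeau
and Robbiano \cite{LR}. Resonant oscillations are a standard way to generate Lie brackets
\cite{Liu}, and averaging to an order that depends on the small parameter goes back at least
to Neishtadt \cite{Nei}.

\subsection*{Scheme of the work}

Section \ref{sec:prelim} collects preliminary facts, and Section \ref{sec:approx} proves Main
Theorem A. In Section \ref{sec:exact} we construct the resonant controls and prove Main
Theorems B and C. Appendix \ref{AppA} contains the estimates for the two-scale expansion, and
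Appendix \ref{AppB} computes its resonant coefficient.

\section{Preliminaries}\label{sec:prelim}

We identify the control with the potential $V(t)=\langle u(t),Q\rangle\in\cH_0$. We use only
the potentials listed in Assumption S.

\subsection{Well-posedness and small-time multiplications}

By \cite[Proposition 2.1]{DPU}, \eqref{NHE} has a unique maximal mild solution, which can cease
to exist only by blow-up of its $H^s$ norm. The pairs $(\psi_0,u)\in H^s\times L^2(0,T)$ for
which it exists on $[0,T]$ form an open set, on which the solution depends continuously on the
pair. Since $\|\psi^{p+1}\|_{H^s}\le C\|\psi\|_{L^\infty}^p\|\psi\|_{H^s}$, there is no blow-up
while $\psi$ stays bounded.

The next statement is \cite[Proposition 3.2]{DPU}, whose density hypothesis follows from
Assumption S by \cite[Proposition 2.6]{DN}. The controls there are in $L^2$; by continuity they
can be taken bounded.

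\begin{proposition}\label{mult}
Let $\psi_0,\varphi\in H^s$ and $\eta>0$. There are $\tau<\eta$ and $\psi_1\in\cR_\tau(\psi_0)$
such that $\|\psi_1-e^\varphi\psi_0\|_{H^s}<\eta$.
\end{proposition}

\subsection{Stability in the Wiener algebra}

We write $\|h\|=\sum_k|\hat h(k)|$. This is an algebra norm, $e^{t\Delta}$ is a contraction for
it, and $\|h\|_{L^\infty}\le\|h\|\le C\|h\|_{H^s}$. We denote by $P_N$ the projection onto the
trigonometric polynomials of degree at most $N$, that is, with frequencies $|k|\le N$. Fourier
multipliers are written $\mu(D)$.

After a shift of the control by the constant $\kappa$, \eqref{NHE} becomes
\begin{equation}\label{norm}
\p_t\psi=\Delta\psi+(V+F(\psi))\psi,\qquad F(\psi)=\kappa(1-\psi^p).
\end{equation}
Thus $F(1)=0$, and $F\equiv0$ exactly when $\kappa p=0$.

\begin{lemma}\label{stab}
For each $R>0$ there is $C>0$ with the following property. Let $\tau\le1$ and let $\tilde\psi$
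be smooth, with $\|V(t)\|,\|\tilde\psi(t)\|\le R$ on $[0,\tau]$. Set
$E=\p_t\tilde\psi-\Delta\tilde\psi-(V+F(\tilde\psi))\tilde\psi$. If $y\in H^s$ and
$\|y\|+\int_0^\tau\|E\|\le1/C$, then the solution of \eqref{norm} issued from
$\tilde\psi(0)+y$ exists on $[0,\tau]$, satisfies $\|\psi(t)\|\le R+1$, and
\[
\|\psi(\tau)-\tilde\psi(\tau)-e^{\tau\Delta}y\|\le C\Big(\tau\|y\|+\int_0^\tau\|E\|\Big).
\]
\end{lemma}

\begin{proof}
The map $\psi\mapsto(V+F(\psi))\psi$ is Lipschitz on the ball of radius $R+1$. Duhamel's formula
and Gr\"onwall's lemma give $\|\psi-\tilde\psi\|\le C(\|y\|+\int_0^\tau\|E\|)$ as long as
$\psi$ stays in this ball, hence up to time $\tau$. Inserting this bound in Duhamel's formula
gives the estimate.
\end{proof}

\section{Small-time approximate controllability}\label{sec:approx}

\subsection{An intermediate controllability result}

\begin{proposition}\label{small}
If $\psi_1\preceq\psi_0$, then for each $\eta>0$ the state $\psi_1$ belongs to the $H^s$ closure
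of $\bigcup_{\tau<\eta}\cR_\tau(\psi_0)$.
\end{proposition}

\begin{proof}
Write $h\lto_th'$ if $h'$ belongs to the closure of $\bigcup_{\tau<t+\eta}\cR_\tau(h)$ for
every $\eta>0$. The set of such $h'$ is closed. By continuous dependence,
$h\lto_th'\lto_{t'}h''$ implies $h\lto_{t+t'}h''$.

\smallskip\noindent\textbf{(1) Two basic moves.}
Proposition \ref{mult} gives $h\lto_0e^\varphi h$. We also have $h\lto_te^{t\Delta}h$. For
$p=0$, take $V=\kappa$. For $p\ge1$, multiply by a small constant $\lambda>0$, let the equation
evolve without control, and multiply by $\lambda^{-1}$. This works because
$\lambda^{-1}\psi(t;\lambda h,0)\to e^{t\Delta}h$ in $H^s$ as $\lambda\to0$.

\smallskip\noindent\textbf{(2) Sums of heat kernels.}
A \emph{configuration} is a finite family of distinct points $x_a\in\T^d$ with signs
$\varsigma_a=\pm1$. We say that $h$ \emph{realizes} it if $\varsigma_ah(x_a)>0$ for all $a$. Let
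$\Gamma_t$ be the heat kernel of $\T^d$. If $h$ realizes the configuration, then
\begin{equation}\label{kernels}
h\lto_t\sum_a\varsigma_aw_a\Gamma_t(\cdot-x_a)\qquad\text{for all }t>0\text{ and }w_a>0.
\end{equation}
Indeed, multiply $h$ by the positive function
$\eta+\sum_aw_a|h(x_a)|^{-1}\rho_\eta(\cdot-x_a)$, where $\rho_\eta\ge0$ is a mollifier. As
$\eta\to0$, the Fourier coefficients of the product stay uniformly bounded and converge to those
of $\sum_a\varsigma_aw_a\delta_{x_a}$. After applying $e^{t\Delta}$, the convergence holds in
$H^s$.

\smallskip\noindent\textbf{(3) Moving the points.}
Let $\varrho$ be the least distance between the points $x_a$. We have
$4t\log\Gamma_t(x)\to-\operatorname{dist}(x,0)^2$ uniformly as $t\to0$. Hence, for $w_a=1$ and
small $t$, the sum in \eqref{kernels} has sign $\varsigma_a$ on the ball of radius $\varrho/3$
around $x_a$. So we may move each point by less than $\varrho/3$ in arbitrarily small time. By
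compactness, we may follow any continuous path of configurations in arbitrarily small time.

Every configuration realized by $\psi_1$ can be joined by such a path to one realized by
$\psi_0$. For $d\ge2$, the space of ordered families of distinct points is path connected, and
$\psi_0$ takes each required sign on an open set. For $d=1$, the configuration has at most
$Z(\psi_1)\le Z(\psi_0)$ cyclic sign changes. We move its blocks of equal signs, in their cyclic
order, into disjoint intervals on which $\psi_0$ has the corresponding signs.

\smallskip\noindent\textbf{(4) Conclusion.}
For $t>0$, the function $e^{t\Delta}\psi_1=\int\psi_1(x)\Gamma_t(\cdot-x)\,dx$ is the limit in
$H^s$ of its Riemann sums. These are of the form \eqref{kernels}, with configurations realized
by $\psi_1$. Thus $\psi_0\lto_{2t}e^{t\Delta}\psi_1$, and we let $t\to0$.
\end{proof}

\subsection{Proof of Main Theorem A}

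A solution of \eqref{NHE} solves a linear heat equation with the bounded potential
$V-\kappa\psi^p$. The maximum principle preserves the conditions $\psi\ge0$ and $\psi\le0$. For
$d=1$, Sturm's theorem \cite{Mat,Ang} states that $Z(\psi(t))$ is nonincreasing. So
$\psi(T)\preceq\psi_0$, and this condition is closed under uniform convergence.

Conversely, let $\psi_1\preceq\psi_0$. If $d=1$ and $Z(\psi_1)=\infty$, then $Z(\psi_0)=\infty$
and we may replace $\psi_1$ by a nearby trigonometric polynomial. We can therefore assume that
$\psi_1\preceq h$ for all $h$ in a ball $\mathcal B\subset H^s$ centred at $\psi_1$, of
arbitrarily small radius.

We fix the final time by the usual waiting argument (see \cite{Ner21}). There are a concentric
ball $\mathcal B'$ and $t_0>0$ such that uncontrolled solutions issued from $\mathcal B'$ stay in
$\mathcal B$ up to time $t_0$. By Proposition \ref{small}, we can enter $\mathcal B'$ in
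arbitrarily small time from $\psi_0$ or from any point of $\mathcal B$. Enter $\mathcal B'$
before time $T$. If the remaining time is at most $t_0$, wait until $T$. Otherwise wait for a
time $t_0$, return to $\mathcal B'$ before time $T$, and repeat. After finitely many steps we
obtain $\psi(T)\in\mathcal B$.\qed

\section{Exact controllability}\label{sec:exact}

In this section we use the form \eqref{norm} of the equation. Main Theorems B and C will follow
from Main Theorem A and the next local result.

\begin{theorem}\label{local}
Let $g=1$, or let $F\equiv0$ and $g\in\cE\setminus\{0\}$. There are times $t_M\to0$ and real
trigonometric polynomials $g_M$, converging to $g$ in $C^\infty$, such that for all large
integers $M$
\[
\psi_0\in H^s,\quad\|\psi_0-g_M\|\le1/M!\qquad\Longrightarrow\qquad g\in\cR_{t_M}(\psi_0).
\]
\end{theorem}

\subsection{Control of one Fourier mode}

The following proposition takes the place of the null controllability of the linearized system.

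\begin{proposition}\label{gate}
Let $B\ge1$ and $R>0$. There are $A\ge5$ and $C_*>0$ such that the following holds for all
large integers $M$, with $\e=1/M!$ and $N=\lfloor M/A\rfloor$. For each $k\in\Z^d$ with
$|k|\le2N$, there are a time $\tau_k\in(0,M^{-B}]$ and numbers $\mu_k(\xi)$, for $\xi\in\Z^d$
with $|\xi|\le M$, such that
\[
\mu_k(-\xi)=\overline{\mu_k(\xi)},\qquad|\mu_k(\xi)-1|\le M^{-B},\qquad
\mu_k\equiv1\ \text{ if }F\not\equiv0,
\]
and which have this property. For every $z\in\C$ with $|z|\le\e^{3/4}$, there is a control with
$\|V(t)\|\le C_*$ for which the solution issued from $h+y$ exists on $[0,\tau_k]$, satisfies
$\|\psi(t)\|\le C_*$, and
\begin{equation}\label{gate-est}
\big\|\psi(\tau_k)-\mu_k(D)h-e^{\tau_k\Delta}y-2\Real(ze^{ik\cdot x})\,h\big\|
\le M^{-B}\big(\|y\|+|z|+\e\big).
\end{equation}
Here $y\in H^s$ is arbitrary with $\|y\|\le\e^{3/4}$. If $F\equiv0$, then $h$ is any real
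trigonometric polynomial of degree at most $M$ with $\|h\|\le R$. If $F\not\equiv0$, then $h=1$.
\end{proposition}

It is essential that $\tau_k$ and $\mu_k$ do not depend on $z$. We begin by choosing the
directions of the waves. By Assumption S we can write $L=\{b_1,\dots,b_\ell\}$ so that each
$b_\nu$ with $\nu\ge2$ is non-orthogonal to an earlier vector. Put $J=2\ell$.

\begin{lemma}\label{chain}
There is $C$, depending only on $L$, with the following property. If $N\ge1$ and $|k|\le2N$,
there are $\beta_1,\dots,\beta_J\in\pm L$ and positive integers $n_1,\dots,n_J$, with
$|n|:=\sum_jn_j\le CN$, such that the vectors $q_j=b_1+\sum_{j'>j}n_{j'}\beta_{j'}$ satisfy
$q_0=k$ and
\begin{equation}\label{nondeg}
2q_j\cdot\beta_j+a|\beta_j|^2\ne0\qquad\text{for all integers }1\le j\le J,\quad0\le a<n_j.
\end{equation}
\end{lemma}

\begin{proof}
Write $k=\sum_\nu k_\nu b_\nu$ with integers $|k_\nu|\le CN$. Let
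$R_\nu=\Lambda^{\ell+1-\nu}N$, where $\Lambda$ is a large integer depending only on $L$. We move
the vector $\sum_\nu c_\nu b_\nu$, starting from $c=(1,0,\dots,0)$. First raise
$c_1,\dots,c_\ell$, in this order, to $R_1,\dots,R_\ell$. Then lower $c_\ell,\dots,c_1$, in this
order, to $k_\ell,\dots,k_1$. Number these moves $j=J,J-1,\dots,1$. Move $j$ goes from $q_j$ to
$q_j+n_j\beta_j$, and $|c_\nu|\le R_\nu$ at all times.

For the first move, the expression in \eqref{nondeg} is $(2+a)|b_1|^2>0$. For the last one it is
at most $-R_1|b_1|^2+CN<0$. Consider a move of $c_\nu$ with $\nu\ge2$, and let $\nu'<\nu$ be the
least index with $b_{\nu'}\cdot b_\nu\ne0$. During this move $c_{\nu'}=R_{\nu'}$. Hence
$|q_j\cdot\beta_j|\ge R_{\nu'}-CR_{\nu'+1}$, while $a|\beta_j|^2\le CR_{\nu'+1}$. This gives
\eqref{nondeg} for large $\Lambda$.
\end{proof}

We now set up a two-scale problem for $\log\psi$. Fix $k$, $\beta_j$ and $n=(n_1,\dots,n_J)$ as
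in the lemma, and put
\[
\rho=M^{B+5},\qquad K=M^6\rho,\qquad\chi(r)=\big(4r(1-r)\big)^{M+1},\qquad f(\varphi)=F(e^\varphi).
\]
The variables are a slow time $r\in[0,1]$ and phases $\theta\in\T^J$. The parameters are a
duration $\sigma$, an amplitude $\delta$ and frequency shifts $w=(w_0,\dots,w_J)$. Define
\[
\cD=\sum_{j=1}^J\sigma^{-j}\p_{\theta_j},\qquad\nabla_\beta=\sum_{j=1}^J\beta_j\p_{\theta_j},
\qquad\cD_w=\sum_{j=1}^Jw_j\p_{\theta_j}.
\]
With all dot products bilinear, consider the system
\begin{align}
\sigma^{-1}(\p_r+\cD)X&=\nabla_\beta^2X+\nabla_\beta X\cdot\nabla_\beta X+f(X)-\cD_wX
+2\delta\chi\sum_{j=1}^J\cos\theta_j,\label{eqX}\\
\sigma^{-1}(\p_r+\cD)Y&=(\nabla_\beta+ik)^2Y+2\nabla_\beta X\cdot(\nabla_\beta+ik)Y+f'(X)Y
-(\cD_w+iw_0)Y+\chi e^{-in\cdot\theta}.\label{eqY}
\end{align}
Here $X$ describes the effect of the strong waves, and $Y$ the linear response to the weak one.
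We use the algebra norm
$\|\sum_\alpha c_\alpha(r)e^{i\alpha\cdot\theta}\|_*=\sum_\alpha\max_{[0,1]}|c_\alpha|$.

\begin{lemma}\label{wkb}
There is $C_1$, depending only on $L$, such that for $A\ge C_1$ and all large $M$ the following
holds. There are functions $X,Y$, trigonometric polynomials in $\theta$ and polynomials in
$(r,\sigma,\delta,w)$, of degree at most $M$ in each of $\sigma,\delta,w_0,\dots,w_J$, with
these properties.
\begin{itemize}
\item[(i)] $X$ and $Y$ vanish at $r=0$ and at $\sigma=0$, and $X$ is real for real parameters.
At $r=1$ they do not depend on $\theta$. We denote their values there by $H(\sigma,\delta,w)$
and $G(\sigma,\delta,w)$, respectively.
\item[(ii)] Let $0<\sigma\le K^{-2}$, $0\le\delta\le1$ and $w\in\C^{J+1}$ with $|w_j|\le2\rho$.
Then $\|X\|_*+\|Y\|_*\le K\sigma$, and \eqref{eqX}--\eqref{eqY} hold up to errors of norm at
most $\e^2$. Only frequencies with $|\alpha|_1\le2M$ occur in $X$ and $Y$.
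\item[(iii)] The polynomial $G(\sigma,\delta,0)$ contains a monomial $\sigma^m\delta^{|n|}$,
with $m\le C_1N$, whose coefficient has modulus at least $M^{-C_1N}$.
\end{itemize}
\end{lemma}

Items (i) and (ii) are proved in Appendix \ref{AppA}, and item (iii) in Appendix \ref{AppB}. We
also need two classical inequalities for a complex polynomial $P$ of degree at most $M$ (see
\cite{BE}). Markov's inequality states that $\max_I|P'|\le2M^2|I|^{-1}\max_I|P|$ on any interval
$I$. Bernstein's estimate outside an interval bounds $P$ on the unit disc by
$7^M\max_{[0,1]}|P|$. By Cauchy's formula, the same bound holds for each coefficient of $P$.

\begin{proof}[Proof of Proposition \ref{gate}]
\textbf{(1) Choice of the parameters.}
Let $(\sigma,\delta,w)$ maximize $|G|$ on the real box
$[0,K^{-2}]\times[0,1]\times[-\rho,\rho]^{J+1}$, and put $G_*=G(\sigma,\delta,w)$. Apply the
coefficient bound in the first two variables. By Lemma \ref{wkb}(iii),
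\[
|G_*|\ge49^{-M}K^{-2C_1N}M^{-C_1N}=49^{-M}M^{-C_2N},\qquad C_2=(2B+23)C_1.
\]
Since $C_2$ does not depend on $A$, we may fix $A\ge20C_2$ with $A\geq 5$. As $\e\le(e/M)^M$,
we get for large $M$
\begin{equation}\label{gain}
|G_*|\ge\e^{1/10}.
\end{equation}
In particular $\sigma>0$.

For $|\xi|\le M$, let
$\eta(\xi)=-2i(\xi\cdot k,\xi\cdot\beta_1,\dots,\xi\cdot\beta_J)$, so that
$|\eta(\xi)|_1\le CM^2$. Let $X_\xi,Y_\xi,H_\xi,G_\xi$ be the objects of Lemma \ref{wkb} at the
parameters $(\sigma,\delta,w+\eta(\xi))$. Note that $\overline{X_{-\xi}}=X_\xi$. By maximality
and Markov's inequality, each derivative of order $j$ of $G$ in $w$ is bounded at our point by
$(M^2/\rho)^j|G_*|$. Taylor's formula gives
\begin{equation}\label{flat}
|G_\xi/G_*-1|\le\exp\big(M^2|\eta(\xi)|_1/\rho\big)-1\le CM^{-B-1}.
\end{equation}

\smallskip\noindent\textbf{(2) The control.}
For $0\le t\le\sigma$, substitute
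\[
r=t/\sigma,\qquad\theta_j=\beta_j\cdot x+(\sigma^{-1-j}+w_j)t .
\]
This substitution maps functions of $\|\cdot\|_*$-norm at most $1$ to functions of $x$ of norm
at most $1$. Put $\zeta=z/G_*$ and $\mathsf e=e^{ik\cdot x+iw_0(t-\sigma)}$, and define
\[
V=\chi(r)\Big(2\delta\sum_{j=1}^J\cos\theta_j
+2\Real\big(\zeta\,\mathsf e\,e^{-in\cdot\theta}\big)\Big).
\]
Since $k-\sum_jn_j\beta_j=b_1\in L$, we have $V(t)\in\cH_0$. By \eqref{gain},
$|\zeta|\le\e^{-1/10}|z|$, so $\|V(t)\|\le2J+1$.

\smallskip\noindent\textbf{(3) Approximate solutions.}
Let $|\xi|\le M$, with $\xi=0$ if $F\not\equiv0$. Set
\[
\tilde\psi_\xi=\exp\big(i\xi\cdot x-|\xi|^2t+\varphi_\xi\big),\qquad
\varphi_\xi=X_\xi+\zeta\,\mathsf e\,Y_\xi+\overline{\zeta\,\mathsf e\,Y_{-\xi}} .
\]
The residual of $\tilde\psi_\xi$ in \eqref{norm} is the product of $\tilde\psi_\xi$ and
\[
(\p_t-2i\xi\cdot\nabla)\varphi_\xi-\Delta\varphi_\xi-\nabla\varphi_\xi\cdot\nabla\varphi_\xi
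-f(\varphi_\xi)-V .
\]
On functions of $(r,\theta)$, the operator $\nabla$ acts as $\nabla_\beta$, and
$\p_t-2i\xi\cdot\nabla$ acts as $\sigma^{-1}(\p_r+\cD)+\cD_{w+\eta(\xi)}$. Moreover
$(\p_t-2i\xi\cdot\nabla)\mathsf e=i(w_0+\eta_0(\xi))\mathsf e$. Hence the terms independent of
$\zeta$ give the error in \eqref{eqX}. The terms linear in $\zeta$ give the error in
\eqref{eqY}, and those linear in $\bar\zeta$ give the conjugate of this error for $-\xi$. The
remaining terms are $O(M^2|\zeta|^2)$. Since $|z|\le\e^{3/4}$, the residual has norm at most
$C(\e^2+\e^{1/2}|z|)$.

We have $\|\tilde\psi_\xi\|\le2$ and $\tilde\psi_\xi(0)=e^{i\xi\cdot x}$. Put
$\mu(\xi)=e^{-\sigma|\xi|^2+H_\xi}$. Then $\mu(-\xi)=\overline{\mu(\xi)}$ and
$\mu(\xi)=1+O(K^{-1})$. By Lemma \ref{wkb}(i) and \eqref{flat},
\[
\tilde\psi_\xi(\sigma)=\mu(\xi)e^{i\xi\cdot x}
\exp\big(\zeta G_\xi e^{ik\cdot x}+\overline{\zeta G_{-\xi}}\,e^{-ik\cdot x}\big)
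=e^{i\xi\cdot x}\big(\mu(\xi)+2\Real(ze^{ik\cdot x})+O(M^{-B-1}|z|)\big).
\]

\smallskip\noindent\textbf{(4) Conclusion.}
Apply Lemma \ref{stab} to $\tilde\psi=\sum_\xi\hat h(\xi)\tilde\psi_\xi$. This is legitimate
because either the equation is linear or the sum has a single term. We obtain
\begin{equation}\label{pre}
\psi(\sigma)=\mu(D)h+e^{\sigma\Delta}y+2\Real(ze^{ik\cdot x})h
+O\big(M^{-B-1}(\|y\|+|z|+\e)\big).
\end{equation}
If $F\equiv0$, this proves the proposition with $\tau_k=\sigma$ and $\mu_k=\mu$.

If $F\not\equiv0$, we still have to bring the constant $\mu(0)=e^{H_0}$ back to $1$. Here $H_0$
is real and $|H_0|\le K\sigma\le K^{-1}$. On a further interval of length $K^{-1}$, use the
bounded control $V=-KH_0-F(\lambda(t))$, where $\lambda(t)=e^{H_0(1-Kt)}$. Then $\lambda$ is an
exact solution going from $\mu(0)$ to $1$. Apply Lemma \ref{stab} to $\lambda$, and use
\eqref{pre} and $e^{-|k|^2/K}=1+O(M^2/K)$. This gives \eqref{gate-est} with
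$\tau_k=\sigma+K^{-1}$ and $\mu_k=1$.
\end{proof}

\subsection{Proof of the local result}

The corrections in \eqref{gate-est} are multiples of $h$. The next lemma shows that the zeros of
$h$ cost only a power of $N$.

\begin{lemma}\label{div}
Let $g\ne0$ be real analytic on $\T^d$. There are $B_0\ge0$, $C>0$ and a $C^\infty$
neighbourhood of $g$ with the following property. For every real $\gamma$ in this neighbourhood
and every real trigonometric polynomial $v$ of degree at most $N$, with $N\ge1$, there is a
real trigonometric polynomial $\phi$ of degree at most $N$ such that
\[
P_N(\gamma^2\phi)=v,\qquad\|\phi\|\le CN^{B_0}\|v\|.
\]
\end{lemma}

\begin{proof}
Let $m\ge1$ bound the orders of vanishing of $g$. Cover $\T^d$ by finitely many cubes on each of
which some derivative of $g$ of order at most $m$, in the direction of an edge, stays away from
zero. The same then holds uniformly for $\gamma$ close to $g$ in $C^m$.

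If $|h^{(j)}|\ge c$ on an interval and $j\ge1$, then the set $\{|h|\le t\}$ has length at most
$C_j(t/c)^{1/j}$ (see \cite{CCW}). By Fubini's theorem, $|\{|\gamma|\le t\}|\le Ct^{1/m}$ for
small $t$. If $\phi$ has degree at most $N$, then $\|\phi\|\le CN^{d/2}\|\phi\|_{L^2}$. Hence,
for $t=cN^{-dm}$ with $c$ small, at least half of $\int\phi^2$ comes from the set
$\{|\gamma|>t\}$. Therefore $\int\gamma^2\phi^2\ge c'N^{-2dm}\int\phi^2$. The operator
$\phi\mapsto P_N(\gamma^2\phi)$ is thus invertible on the polynomials of degree at most $N$, and
we can take $B_0=2dm+d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
\textbf{(1) Time decomposition.}
If $F\equiv0$, take $B_0$ from Lemma \ref{div}. Otherwise put $B_0=0$. Apply Proposition
\ref{gate} with $B=B_0+d+4$ and $R=3\|g\|$, and write $\e_M=1/M!$. Constants below do not depend
on $M$.

Stage $M$ has two parts. In the first we use, one after another, the controls of Proposition
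\ref{gate} for one vector $k$ out of each pair $\pm k$ with $|k|\le2N$. There are at most $M^d$
of them. So their total duration is $T_M\le M^{d-B}$, and the product $\pi_M$ of their
multipliers satisfies $\pi_M(\xi)=1+O(M^{d-B})$ for $|\xi|\le M$. In the second part we take
$V=0$ for a time
\[
T'_M=4A^2(B_0+2)M^{-2}\log M,\qquad\text{so that}\quad e^{-T'_MN^2}\le M^{-B_0-2}.
\]
The stages $M,M+1,\dots$ have total duration
$t_M=\sum_{m\ge M}(T_m+T'_m)\le CM^{-1}\log M$.

\smallskip\noindent\textbf{(2) Intermediate targets.}
Let $\nu_M(\xi)=\pi_M(\xi)e^{-T'_M|\xi|^2}$. We compensate these multipliers in advance by
setting
\[
g_M=\sum_{|\xi|\le M}\hat g(\xi)\Big(\prod_{m\ge M}\nu_m(\xi)\Big)^{-1}e^{i\xi\cdot x}.
\]
If $F\not\equiv0$, this gives $g_M=1$. For each fixed $\xi$ the product tends to $1$ as
$M\to\infty$. For $|\xi|\le M$ its inverse has modulus at most
\[
2\exp\big(C|\xi|^2M^{-1}\log M\big)\le2(2+|\xi|)^{C'|\xi|}.
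\]
Hence the functions $g_M$ satisfy \eqref{classE} for every $a$, uniformly in $M$. It follows
that both $g_M$ and $\gamma_M:=P_Ng_M$ converge to $g$ in $C^\infty$. The difference
$g_{M+1}-\nu_M(D)g_M$ is the part of $g_{M+1}$ with frequencies $|\xi|>M$. So, for large $M$,
\begin{equation}\label{tails}
\|g_M-\gamma_M\|\le M^{-B},\qquad\|g_{M+1}-\nu_M(D)g_M\|\le\tfrac12\e_{M+1}.
\end{equation}

\smallskip\noindent\textbf{(3) Induction argument.}
Suppose that stage $M$ starts from $g_M+y$ with $\|y\|\le\e_M$. We show that it can be made to
end within $\e_{M+1}$ of $g_{M+1}$. Choose $\phi$ of degree at most $N$ with
\[
P_N(\gamma_M^2\phi)=-P_Ny,\qquad\|\phi\|\le CM^{B_0}\e_M.
\]
This is possible by Lemma \ref{div}; if $F\not\equiv0$, simply take $\phi=-P_Ny$. The polynomial
$a=\gamma_M\phi$ has degree at most $2N$. Write
\[
a=\sum_ja_j,\qquad a_j=2\Real(z_je^{ik_j\cdot x}),\qquad\sum_j|z_j|\le\|a\|\le CM^{B_0}\e_M,
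\]
where the $k_j$ are the vectors of step (1), and use the controls associated with $(k_j,z_j)$.

Put $h_0=g_M$ and $h_j=\mu_{k_j}(D)h_{j-1}$. Then $\|h_j-g_M\|\le CM^{d-B}$ and $\|h_j\|\le R$.
Let $h_j+y_j$ be the state after the $j$-th control, with $y_0=y$. By \eqref{gate-est},
\[
y_j=e^{\tau_{k_j}\Delta}y_{j-1}+a_jh_{j-1}+O\big(M^{-B}(\|y_{j-1}\|+|z_j|+\e_M)\big).
\]
By induction $\|y_j\|\le CM^{B_0}\e_M\le\e_M^{3/4}$, so Proposition \ref{gate} applies at every
step. The products $a_jh_{j-1}$ have degree at most $2M$. On them, $e^{t\Delta}$ differs from
the identity by at most $4M^2T_M$ when $t\le T_M$. Summing over $j$, we find that the first part
of the stage ends at $\pi_M(D)g_M+y'$, where
\[
y'=e^{T_M\Delta}y+a\,g_M+O\big(M^{B_0+d+2-B}\e_M\big)
=e^{T_M\Delta}y+\gamma_M^2\phi+O(M^{-2}\e_M).
\]
The second equality uses \eqref{tails}. Since $N^2T_M\le M^{-2}$, the choice of $\phi$ gives
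\[
\|P_Ny'\|\le CM^{-2}\e_M,\qquad\|y'\|\le CM^{B_0}\e_M,\qquad\text{hence}\qquad
\|e^{T'_M\Delta}y'\|\le CM^{-2}\e_M.
\]
If $F\equiv0$, the second part of the stage ends exactly at $\nu_M(D)g_M+e^{T'_M\Delta}y'$. If
$F\not\equiv0$, Lemma \ref{stab} with $\tilde\psi=1$ adds an error $O(T'_M\|y'\|)$, which is
$O(T'_M\e_M)$ because $B_0=0$. In both cases the distance to $\nu_M(D)g_M$ is at most
$CM^{-2}(\log M)\,\e_M\le\frac12\e_{M+1}$ for large $M$. By \eqref{tails}, the induction closes.

\smallskip\noindent\textbf{(4) Conclusion.}
Concatenating the stages gives a bounded control on $(0,t_M)$, for which the solution stays
bounded. The solution therefore belongs to $C([0,t_M],H^s)$. Its distance to $g_m$ at the start
of stage $m$ is at most $\e_m$, and $g_m\to g$. Hence $\psi(t_M)=g$.
\end{proof}

\subsection{Proof of Main Theorems B and C}

\begin{proof}[Proof of Main Theorem B]
The condition is necessary by the maximum principle. For the converse, replace $\psi$ by
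$\psi/c$ and $\kappa$ by $\kappa c^p$, which reduces the problem to $c=1$. Apply Theorem
\ref{local} with $g=1$. For large $M$ we have $t_M<T$ and $g_M>0$, so $g_M\preceq\psi_0$. By
Main Theorem A we can come within $1/M!$ of $g_M$ at time $T-t_M$. We then reach $1$ at time $T$.
\end{proof}

\begin{proof}[Proof of Main Theorem C]
In each of the cases (i)--(iii) we have $g_M\preceq\psi_0$ for large $M$. In case (iii) this
follows from Rolle's theorem: a function close to $g$ in $C^\infty$ has at most as many zeros as
$g$ has, counted with multiplicity. We conclude as in the previous proof.

Conversely, let $g=\psi(T)$. If $\psi_0$ does not change sign, then (i) follows from the strong
maximum principle. It remains to prove the bound in (iii), for which we recall Sturm's argument.
Let $x_0$ be a zero of $g$ of order $m$, and put $c_j(\tau)=\p_x^j\psi(T-\tau,x_0)$. Then
\[
c_j'=-c_{j+2}+O(|c_0|+\dots+|c_j|),\qquad c_j(0)=0\quad\text{for }j<m.
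\]
By induction on $a$ we get $c_j=O(\tau^a)$ for $j\le m+1-2a$, and then
$c_{m-2a}=g^{(m)}(x_0)(-\tau)^a/a!+O(\tau^{a+1})$. Taylor's formula gives, as $\tau\to0$,
\[
\tau^{-m/2}\psi(T-\tau,x_0+\sqrt\tau\,y)\longrightarrow
g^{(m)}(x_0)\sum_{0\le a\le m/2}\frac{(-1)^ay^{m-2a}}{a!\,(m-2a)!}.
\]
The limit is a rescaled Hermite polynomial, with $m$ simple real zeros. So, for small $\tau$,
the total multiplicity of the zeros of $g$ is at most $Z(\psi(T-\tau))\le Z(\psi_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{burgers}]
A Galilean change of frame preserves the span of $\cos x$ and $\sin x$, so we may assume that
the common mean is zero. Write $v_0=-2\p_x\log\psi_0$ and $\bar v_0=-2\p_x\log\bar\psi_0$ with
positive $\psi_0,\bar\psi_0\in H^2$. If $\psi>0$ solves $\p_t\psi=\p_x^2\psi+V\psi$, then
$v=-2\p_x\log\psi$ solves the Burgers equation with force $-2\p_xV$. Apply Main Theorem C(i)
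with $Q=(1,\cos x,\sin x)$ and $g=e^{T\Delta}\bar\psi_0$.
\end{proof}

\begin{remark}\label{sharp}
Let $\kappa p=0$ and suppose that the $Q_j$ are trigonometric polynomials of degree at most $m$.
The $j$-th term of the Dyson series of $\psi(T)$ has norm at most $C^{j+1}/j!$. If
$j\le|k|/(2m)$, only intermediate frequencies of size at least $|k|/2$ contribute to its $k$-th
Fourier coefficient. Hence
\[
|\hat\psi(T,k)|\le Ce^{-T|k|^2/4}+\sum_{j>|k|/(2m)}C^{j+1}/j!\,,
\]
and $\psi(T)$ satisfies \eqref{classE} for some $a>0$.
\end{remark}

\appendix
\section{The two-scale expansion: proof of Lemma \ref{wkb}(i)--(ii)}\label{AppA}

We take $A$ so large that $|n|\le M$.

\smallskip\noindent\textbf{(1) Formal solution.}
For $\alpha\in\Z^J\setminus\{0\}$, let $j^+(\alpha)$ be the largest index $j$ with
$\alpha_j\ne0$, and put $j^+(0)=0$. On the mode $e^{i\alpha\cdot\theta}$, the operator
$\p_r+\cD$ acts as $\p_r+i\lambda_\alpha$, where $\lambda_\alpha=\sum_j\alpha_j\sigma^{-j}$. On
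polynomials in $r$ it has the right inverse
\[
\mathsf T_0=\int_0^r,\qquad
\mathsf T_\alpha=\sum_{a\ge0}(-\p_r)^a(i\lambda_\alpha)^{-a-1}\quad(\alpha\ne0).
\]
For $\alpha\ne0$, this is a power series in $\sigma$, and
\begin{equation}\label{Tlead}
\mathsf T_\alpha=\sigma^{j}\big((i\alpha_j)^{-1}+O(\sigma)\big),\qquad j=j^+(\alpha).
\end{equation}
Let $\mathsf T=\sum_{m\ge0}\sigma^m\mathsf T^{(m)}$ act as $\mathsf T_\alpha$ on each mode. On
the nonzero modes, $\mathsf T^{(m)}$ is a differential operator in $r$ of order at most $m$.

Denote the right-hand sides of \eqref{eqX} and \eqref{eqY} by $\mathcal N(X)$ and
$\mathcal M(X,Y)$. The equations
\begin{equation}\label{formal}
\hat X=\sigma\mathsf T\mathcal N(\hat X),\qquad\hat Y=\sigma\mathsf T\mathcal M(\hat X,\hat Y)
\end{equation}
determine recursively formal series $\hat X=\sum_{m\ge1}\sigma^mX^{(m)}$ and
$\hat Y=\sum_{m\ge1}\sigma^mY^{(m)}$, which solve \eqref{eqX}--\eqref{eqY}. We let $X,Y$ be
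their truncations at order $M$.

By induction, $X^{(m)}$ and $Y^{(m)}$ are polynomials of degree at most $m(2M+3)$ in $r$, and of
total degree at most $m$ in $(\delta,w)$. Their frequencies satisfy $|\alpha|_1\le m$ and
$|\alpha+n|_1\le m$, respectively. For real parameters, $\mathsf T$ and $\mathcal N$ commute
with complex conjugation, so $X$ is real.

\smallskip\noindent\textbf{(2) Values at the endpoints.}
We claim that, for $m\le M$, the nonzero modes of $X^{(m)}$ and $Y^{(m)}$ are divisible by
$(r(1-r))^{M+1-m}$. Assume this at all lower orders, and consider the coefficient of
$\sigma^{m'}$ in $\mathcal N$ or $\mathcal M$, with $m'<m$. Each of its terms with nonzero
frequency contains either a factor $\chi$ or a nonzero mode of a coefficient of order at most
$m'$. It is therefore divisible by $(r(1-r))^{M+1-m'}$. The operator $\mathsf T^{(m-1-m')}$
lowers this exponent by at most $m-1-m'$, which proves the claim. The zero modes vanish at $r=0$
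by the definition of $\mathsf T_0$. This proves (i).

\smallskip\noindent\textbf{(3) Bounds on the coefficients.}
Consider functions with frequencies $|\alpha|_1\le2M$ and of degree at most $M(2M+3)$ in $r$. On
them, $\p_r$ has norm at most $CM^4$ by Markov's inequality. For complex $|\sigma|\le M^{-5}$
and $\alpha\ne0$,
\[
|\lambda_\alpha|\ge|\sigma|^{-j^+(\alpha)}(1-2M|\sigma|)\ge M^5/2 .
\]
Thus $\mathsf T$ is holomorphic in this disc, with norm at most $1$. Cauchy's estimates give
$\|\mathsf T^{(m)}\|\le M^{5m}$, so $\sum_mK^{-m}\|\mathsf T^{(m)}\|\le2$.

Put $\Sigma_m=\sum_{j=1}^mK^{-j}(\|X^{(j)}\|_*+\|Y^{(j)}\|_*)$. Suppose that $m<M$ and
$\Sigma_m\le1$. The operator $\nabla_\beta$ and the vector $k$ have size at most $CM$, the
operator $\cD_w+iw_0$ has norm at most $CM\rho$, and $f$ is entire. Since $\|\cdot\|_*$ is an
algebra norm, the Taylor coefficients of the right-hand sides satisfy
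\[
\sum_{j=0}^mK^{-j}\big(\|\mathcal N^{(j)}\|_*+\|\mathcal M^{(j)}\|_*\big)\le CM^2\rho .
\]
By \eqref{formal}, $\Sigma_{m+1}\le2CM^2\rho/K\le1$ for large $M$. Hence $\Sigma_M\le1$, and
$\|X\|_*+\|Y\|_*\le K|\sigma|$ for all complex $|\sigma|\le K^{-1}$.

\smallskip\noindent\textbf{(4) The residual.}
Let $E$ be the error in \eqref{eqX}. Then
\[
\sigma^{J+1}E=\sigma^J(\p_r+\cD)X-\sigma^{J+1}\mathcal N(X)
\]
is an entire function of $\sigma$. It vanishes to order $M+1$ at $0$, because
$X-\hat X=O(\sigma^{M+1})$. By step (3), its norm on the circle $|\sigma|=K^{-1}$ is at most
$CM$. For $0<\sigma\le K^{-2}$, the Schwarz lemma gives
\[
\|E\|_*\le CMK^{M+1}\sigma^{M-J}\le CMK^{2J+1-M}\le M^{-2M}\le\e^2 .
\]
The same argument applies to \eqref{eqY}. This proves (ii).\qed

\section{The resonant coefficient: proof of Lemma \ref{wkb}(iii)}\label{AppB}

\noindent\textbf{(1) A triangular system.}
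Take $w=0$. For $\alpha\in\N^J$, let $X_\alpha$ be the coefficient of
$\delta^{|\alpha|}e^{i\alpha\cdot\theta}$ in $\hat X$, and let $Y_\alpha$ be the coefficient of
$\delta^{|\alpha|}e^{i(\alpha-n)\cdot\theta}$ in $\hat Y$. These are formal series in $\sigma$,
and $X_0=0$. Each factor $\delta$ shifts the frequency by some $\pm e_j$. Hence only the terms
$e^{i\theta_j}$ of the cosines contribute to these coefficients. With
$k_\alpha=\sum_j\alpha_j\beta_j$, we obtain from \eqref{formal}
\begin{align*}
X_\alpha&=\sigma\mathsf T_\alpha\Big(-|k_\alpha|^2X_\alpha
-\sum_{\alpha'+\alpha''=\alpha}k_{\alpha'}\cdot k_{\alpha''}X_{\alpha'}X_{\alpha''}
+[f(\hat X)]_\alpha+\chi\mathbf 1_{|\alpha|=1}\Big),\\
Y_\alpha&=\sigma\mathsf T_{\alpha-n}\Big(-|b_1+k_\alpha|^2Y_\alpha+S_\alpha
+[f'(\hat X)\hat Y]_\alpha\Big),\\
S_\alpha&=\chi\mathbf 1_{\alpha=0}
-2\sum_{\alpha'+\alpha''=\alpha}k_{\alpha'}\cdot(b_1+k_{\alpha''})X_{\alpha'}Y_{\alpha''}.
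\end{align*}
Here $\alpha',\alpha''\in\N^J$, and the brackets denote the corresponding coefficients. The
coefficient of $\delta^{|n|}$ in $G(\sigma,\delta,0)$ is $Y_n|_{r=1}$, truncated at order $M$.

We write $\ord$ for the order in $\sigma$, and put $v(\alpha)=\sum_j(j+1)\alpha_j$. By
\eqref{Tlead}, $\sigma\mathsf T_\alpha$ raises the order by at least $j^+(\alpha)+1$. In
particular, the multiples of $X_\alpha$ and $Y_\alpha$ on the right-hand sides of their own
equations do not affect the leading terms. We shall show that the leading term of $Y_n|_{r=1}$
is $c\,\sigma^m\int_0^1\chi^{|n|+1}dr$, with
\begin{equation}\label{goal}
m\le CN,\qquad|c|\ge M^{-CN},
\end{equation}
where $C$ depends only on $L$ once $M$ is large. This implies (iii). Indeed, $m\le M$ when
$A\ge C$, and $\int_0^1(4r(1-r))^adr\ge1/(2a+1)$ for every integer $a\ge0$.

\smallskip\noindent\textbf{(2) The nonlinear case $\kappa p\ne0$.}
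We have
\[
X_{e_j}=\sigma^{j+1}\big(\chi/i+O(\sigma)\big),\qquad
Y_0=\sigma^{J+1}\big(i\chi/n_J+O(\sigma)\big).
\]
Induction on $|\alpha|$ gives $\ord X_\alpha>v(\alpha)$ for $|\alpha|\ge2$, and
$\ord Y_\alpha>v(\alpha)+J+1$ for $\alpha\ne0$. In the bracket defining $Y_n$, the terms of
order $v(n)+J+1$ are therefore products of $Y_0$ with $|n|$ factors $X_{e_j}$. Since $|n|\ge2$,
none of them comes from $S_n$. They come from
$f'(\hat X)\hat Y=-\kappa p\,e^{p\hat X}\hat Y$. Thus
\[
m=v(n)+J+2,\qquad|c|=\frac{|\kappa|\,p^{|n|+1}}{n_J\,n_1!\cdots n_J!},
\]
which gives \eqref{goal}.

\smallskip\noindent\textbf{(3) The linear case $f=0$: the leading interactions.}
For $\alpha\ne0$, let $j^-(\alpha)$ be the least index $j$ with $\alpha_j\ne0$. We claim that,
for $0\le\alpha\le n$ (with $\alpha\ne0$ in the first inequality),
\[
\ord X_\alpha\ge2v(\alpha)-j^-(\alpha)-1,\qquad\ord S_\alpha\ge2v(\alpha),\qquad
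\ord Y_\alpha\ge2v(\alpha)+j^+(n-\alpha)+1 .
\]
We argue by induction on $|\alpha|$. The first inequality holds for $|\alpha|=1$. It propagates
because $j^-(\alpha')+j^-(\alpha'')\le j^-(\alpha)+j^+(\alpha)$ when $\alpha'+\alpha''=\alpha$.
The third inequality follows from the second. For the second, note that
\[
\ord(X_{\alpha'}Y_{\alpha''})\ge2v(\alpha)+j^+(n-\alpha'')-j^-(\alpha'),
\]
and that $n-\alpha''\ge\alpha'$ implies $j^+(n-\alpha'')\ge j^+(\alpha')\ge j^-(\alpha')$.

Let $U_\alpha$ be the coefficient of $\sigma^{2v(\alpha)}$ in $S_\alpha$. The last inequalities
show that $X_{\alpha'}Y_{\alpha''}$ contributes to $U_\alpha$ only if $U_{\alpha''}\ne0$ and
$\alpha'$ is a multiple of $e_j$ with $j=j^+(n-\alpha'')$. By induction, $U_\alpha$ vanishes
unless $\alpha$ is one of the points
\[
\alpha(j,a)=ae_j+\sum_{j'>j}n_{j'}e_{j'},\qquad0\le a\le n_j .
\]
Moreover, for $a\ge1$, only the indices $\alpha''=\alpha(j,a'')$ with $a''<a$ contribute to
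$U_{\alpha(j,a)}$. In other words, at leading order the waves act one after another, the fastest
first.

\smallskip\noindent\textbf{(4) The linear case: contribution of one wave.}
Fix $j$ and $r\in(0,1)$. Write $\beta=\beta_j$, $l=n_j$ and $u_a=U_{\alpha(j,a)}$, and note that
$b_1+k_{\alpha(j,a)}=q_j+a\beta$. Let $x_a$ be the coefficient of $\sigma^{(2a-1)(j+1)}$ in
$X_{ae_j}$. By \eqref{Tlead}, the leading coefficient of $Y_{\alpha(j,a)}$ is $u_a/(i(a-l))$ for
$a<l$. Introduce the generating series
\[
P(y)=\sum_{a\ge1}a\,x_ay^a,\qquad W(y)=\sum_{0\le a<l}\frac{u_a}{i(a-l)}\,y^a .
\]
The leading-order equations read
\[
iP=-|\beta|^2P^2+\chi y,\qquad
i(y\p_y-l)W+u_ly^l=u_0-2P\,\big(q_j\cdot\beta+|\beta|^2y\p_y\big)W+O(y^{l+1}).
\]
Put $\omega=i|\beta|^2P$ and $\lambda=2q_j\cdot\beta/|\beta|^2$. The first equation becomes
$\omega(1-\omega)=|\beta|^2\chi y$. So $\omega$ is a local coordinate at $y=0$, and
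$(1-2\omega)y\p_y=\omega(1-\omega)\p_\omega$. The second equation becomes
\[
i\big(\omega(1-\omega)\p_\omega-l-\lambda\omega\big)W=u_0-u_ly^l+O(\omega^{l+1}).
\]
Multiply it by $\omega^{-l-1}(1-\omega)^{l+\lambda-1}$. The left-hand side is then the derivative
of $i\omega^{-l}(1-\omega)^{l+\lambda}W$, so its residue at $\omega=0$ vanishes. Taking the
residue of the right-hand side, we obtain
\[
u_l=u_0\,(-|\beta|^2\chi)^l\binom{l+\lambda-1}{l}
=u_0\,\frac{(-\chi)^l}{l!}\prod_{a=0}^{l-1}\big(2q_j\cdot\beta+a|\beta|^2\big).
\]
By \eqref{nondeg}, the product is a nonzero integer.

We start from $U_0=\chi$ and apply this formula for $j=J,\dots,1$, using
$\alpha(j,n_j)=\alpha(j-1,0)$. The result is $U_n=c\,\chi^{|n|+1}$, where $c\,n_1!\cdots n_J!$
is a nonzero integer. Finally,
\[
Y_n|_{r=1}=\sigma^{2v(n)+1}\Big(\int_0^1U_n\,dr+O(\sigma)\Big).
\]
Hence \eqref{goal} holds with $m=2v(n)+1$, and the proof is complete.\qed

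\end{document}
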